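# A direct proof that good filtrations give F-pure rings of U-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto proved that if the symmetric algebra $S$ of a representation of a reductive group has a good filtration, then the ring $S^U$ of invariants of a maximal unipotent subgroup is $F$-pure. We give a one-page proof from textbook facts about representations. It lifts one highest weight vector and writes down the Frobenius splitting of $S^U$ in one formula. Lifting a different vector gives Hashimoto's later theorem that $S^{U_P}$ is strongly $F$-regular for every parabolic subgroup $P$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group over $k$, and $U$ the unipotent radical of a Borel subgroup $B$. Let $V$ be a finite-dimensional $G$-module, and put $S=\operatorname{Sym}V=\bigoplus_{e\ge0}S_e$.

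**Theorem 1** (Hashimoto [H2]). *If $S$ has a good filtration, then $R=S^U$ is $F$-pure. More precisely, there is an additive map $\varphi:R\to R$ such that*

$$\varphi(1)=1,\qquad \varphi(a^pf)=a\,\varphi(f)\quad(a,f\in R).$$

Such a map splits the Frobenius homomorphism of $R$, which is therefore pure. There is no restriction on $p$ or on the type of $G$.

**Previous proofs.** Under the same hypothesis, Hashimoto first proved that $S^G$ is strongly $F$-regular [H1]. His proof of Theorem 1 in [H2] has four stages. Here $\mathrm{St}$ is the Steinberg module and $(-)^{(1)}$ is the Frobenius twist.

1. Split $\mathrm{St}\otimes S^{(1)}\to \mathrm{St}\otimes S$ as a map of $(G,S^{(1)})$-modules. This is where the hypothesis enters, and [H2] refers for it to a step in the proof of [H1, Theorem 6].
2. Construct an analogous splitting for the algebra $C=k[G]^U$.
3. Combine the two splittings and apply $\operatorname{Hom}_G(\mathrm{St},-)$ to split $(S\otimes C)^G$.
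4. Identify $(S\otimes C)^G$ with $S^U$ by the transfer principle [G].

In [H3], Hashimoto proved that $S^{U_P}$ is a strongly $F$-regular Gorenstein UFD, where $U_P$ is the unipotent radical of a parabolic subgroup. That proof builds on the same two splittings and develops a theory of $G$-strong $F$-regularity. I know of no other proof of Theorem 1.

**What is new.** The theorems in this paper are Hashimoto's; the contribution is a simpler proof. We define the splitting directly on $S^U$ by

$$(1\otimes\tau)(wf)=v\otimes\varphi(f)^p .$$

Here $\tau$ is the Frobenius trace of the polynomial ring $S$, and $v\in\mathrm{St}$ is a highest weight vector. The element $w\in\mathrm{St}\otimes S$ is a $U$-invariant supplied by a short induction on degree.

The main observation is that every $U$-invariant of $\mathrm{St}\otimes S^p$ has the form $v\otimes h^p$ with $h\in S^U$, because derivations kill $p$-th powers. This removes stages 2, 3 and 4: there is no auxiliary algebra, second splitting or transfer principle. In place of stage 1 we need only the vector $w$, and we prove its existence in full. We use no result of [H1], [H2] or [H3], no duality theory and no theorem on $F$-singularities.

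Section 4, which is not needed for Theorem 1, obtains the strong $F$-regularity of $S^{U_P}$ by the same construction.

**Borrowed ideas.** Tensoring with $\mathrm{St}$ in this problem is Hashimoto's idea, and is related to Mathieu's canonical splittings [M]. The lemma in Section 3 plays the role of the step that [H2] imports from [H1]. Its induction is in the spirit of Hashimoto's work on good equivariant modules, and I claim no priority for that device. Obtaining splittings by multiplying and then taking the trace goes back to Mehta and Ramanathan [MR].

## 2. Standard facts

Fix a maximal torus in $B$ and call the roots of $U$ positive. For a dominant weight $\lambda$, let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl modules of highest weight $\lambda$.

A finite-dimensional $G$-module $M$ is *good* if it has a filtration whose quotients are dual Weyl modules. Equivalently, $H^1(G,M\otimes\nabla(\lambda))=0$ for all dominant $\lambda$ [J, II.4.16]. So the hypothesis of Theorem 1 says that every $S_e$ is good.

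We may replace $G$ by the simply connected cover of its derived group. This changes neither $U$ nor the flag variety, and dual Weyl modules pull back to dual Weyl modules. From now on $G$ is semisimple and simply connected, so the half sum $\rho$ of the positive roots is a weight.

Put $\mathrm{St}=\nabla((p-1)\rho)$, and fix a highest weight vector $0\ne v\in\mathrm{St}^U$. The Frobenius twist $W^{(1)}$ of a module $W$ is obtained by raising its matrix coefficients to the $p$-th power. We use four facts about finite-dimensional $G$-modules.

**(A)** *Let $0\to M'\to M\to M''\to0$ be exact, with $M'$ good. Then $M$ is good if and only if $M''$ is good. Moreover, $M^U\to(M'')^U$ is onto.*

See [J, II.4.17] for the first assertion. The second holds because $M^U=\bigoplus_\lambda\operatorname{Hom}_G(\Delta(\lambda),M)$ and $\operatorname{Ext}^1_G(\Delta(\lambda),M')=0$ [J, II.2.13, II.4.16].

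**(B)** *A tensor product of good modules is good.*

This is the theorem of Wang, Donkin and Mathieu; see [M] or [J, II.4.21].

**(C)** *If $W$ is good, then $\mathrm{St}\otimes W^{(1)}$ is good.*

This is immediate from the Andersen–Haboush isomorphism $\mathrm{St}\otimes\nabla(\lambda)^{(1)}\cong\nabla((p-1)\rho+p\lambda)$ [J, II.3.19].

**(D)** *The vectors of $\mathrm{St}$ killed by $\operatorname{Lie}U$ form the line $kv$.*

Indeed, $\mathrm{St}$ is the regular representation of the first Frobenius kernel of $U$ [J, II.3.7, II.3.18].

## 3. Proof of Theorem 1

Write $S=k[x_1,\dots,x_n]$, where the $x_i$ are a basis of $V$. It is free over its subring $S^p$ of $p$-th powers, with basis the monomials $x^\beta$ with $0\le\beta_i<p$. Put

$$I=(x_1^p,\dots,x_n^p),\qquad Q=S/I,\qquad m=(x_1\cdots x_n)^{p-1},\qquad d=\deg m .$$

The ideal $I$ is $G$-stable, since it is generated by the $p$-th powers of all linear forms. The $G$-module $Q_d=k\bar m$ is one-dimensional, hence trivial.

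### Step 1: lifting invariants

**Lemma.** *For every $e\ge0$, the map $(\mathrm{St}\otimes S_e)^U\to(\mathrm{St}\otimes Q_e)^U$ is onto.*

*Proof.* We show by induction on $e$ that

$$\mathrm{St}\otimes W^{(1)}\otimes I_e\quad\text{and}\quad \mathrm{St}\otimes W^{(1)}\otimes Q_e\quad\text{are good for every good }W.$$

The lemma then follows from (A), with $W=k$.

The map $a\otimes\bar s\mapsto a^ps$ is a $G$-isomorphism $S_j^{(1)}\otimes Q\to I^j/I^{j+1}$, since the target has as a basis the monomials $x^{p\alpha+\beta}$ with $|\alpha|=j$ and $0\le\beta_i<p$. Thus the powers of $I$ give a finite filtration of $\mathrm{St}\otimes W^{(1)}\otimes I_e$ with quotients

$$\mathrm{St}\otimes(W\otimes S_j)^{(1)}\otimes Q_{e-pj},\qquad 1\le j\le e/p .$$

(For $e<p$ there are none, and $I_e=0$.) Each $W\otimes S_j$ is good by (B), so these quotients are good by induction. Hence $\mathrm{St}\otimes W^{(1)}\otimes I_e$ is good. The module $\mathrm{St}\otimes W^{(1)}\otimes S_e$ is good by (C) and (B). By (A), so is its quotient $\mathrm{St}\otimes W^{(1)}\otimes Q_e$. ∎

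### Step 2: the trace

Let $\tau:S\to S^p$ be the $S^p$-linear map that sends $m$ to $1$ and the other basis monomials to $0$. It vanishes in degrees less than $d$, and in degree $d$ it is the projection $S_d\to Q_d\cong k$. So $\tau$ is $G$-equivariant in degrees at most $d$. These degrees generate $S$ over $S^p$, so $\tau$ is $G$-equivariant.

### Step 3: the splitting

By the lemma, $v\otimes\bar m$ lifts to some $w\in(\mathrm{St}\otimes S_d)^U$. Let $S$ act on $\mathrm{St}\otimes S$ by multiplication on the second factor, and define

$$\Phi:S\to\mathrm{St}\otimes S^p,\qquad \Phi(f)=(1\otimes\tau)(wf).$$

This map is $S^p$-linear and $U$-equivariant, and $\Phi(1)=v\otimes1$.

Let $f\in R$. Then $\Phi(f)$ is $U$-invariant, so it is killed by $\operatorname{Lie}U$. But $\operatorname{Lie}U$ acts on $S$ by derivations, so it kills $S^p$, and it acts on $\mathrm{St}\otimes S^p$ through the first factor only. By (D),

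$$\Phi(f)=v\otimes\varphi(f)^p$$

for a unique $\varphi(f)\in S$. Since $\Phi(f)$ and $v$ are $U$-invariant, so is $\varphi(f)^p$. Since $p$-th roots in $S$ are unique, $\varphi(f)\in R$.

The $S^p$-linearity of $\Phi$ shows that $\varphi$ is additive and that $\varphi(a^pf)=a\varphi(f)$ for $a\in R$. Finally, $\Phi(1)=v\otimes 1$ gives $\varphi(1)=1$. This proves Theorem 1. ∎

## 4. Strong F-regularity by the same construction

**Theorem 2** (Hashimoto [H3]). *Suppose that $S$ has a good filtration. Let $H$ be the unipotent radical of a parabolic subgroup $P\supseteq B$, and put $A=S^H$. For every nonzero $c\in A$, there are a power $q=p^r$ with $r\geq1$ and an additive map $\varphi:A\to A$ such that*

$$\varphi(c)=1,\qquad\varphi(a^qf)=a\,\varphi(f)\quad(a,f\in A).$$

The domain $A$ is finitely generated over $k$ by Grosshans [G]. So Theorem 2 says exactly that $A$ is strongly $F$-regular.

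For $q=p^r$, put $\mathrm{St}_r=\nabla((q-1)\rho)$. Fact (C) holds for $\mathrm{St}_r$ and the $r$-th Frobenius twist [J, II.3.19]. Hence Steps 1 and 2 hold word for word with $q$, $\mathrm{St}_r$ and $W^{(r)}$ in place of $p$, $\mathrm{St}$ and $W^{(1)}$. In this section $Q$, $d$ and $\tau:S\to S^q$ are defined using $q$.

We need two more well-known properties of Steinberg modules. Write $U_r$ and $H_r$ for the $r$-th Frobenius kernels of $U$ and $H$.

**(E)** $\mathrm{St}_r^{H_r}=\mathrm{St}_r^H$.

*Proof.* The module $\mathrm{St}_r$ is simple, and it is isomorphic to $k[U_r]$ as a $U_r$-module [J, II.3.7, II.3.18]. So $\mathrm{St}_r^{H_r}$ has dimension $q^{\dim U-\dim H}$.

By Smith's theorem [J, II.2.11], the $H$-invariants of a simple $G$-module form the simple module of the same highest weight for the Levi factor $L$ of $P$. Thus the subspace $\mathrm{St}_r^H$ is the $r$-th Steinberg module of $[L,L]$, which also has dimension $q^{\dim U-\dim H}$. ∎

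**(F)** *Let $M$ be a finite-dimensional $U$-module and $0\ne y\in M$. For all large $r$ there is a $U$-map $\theta:M\to\mathrm{St}_r$ with $\theta(y)\ne0$.*

*Proof.* The module $\nabla(j\rho)$ is the space of sections of $\mathcal L^{\otimes j}$, for a line bundle $\mathcal L$ on the flag variety. A highest weight section $s\in\nabla(\rho)$ is nonzero exactly on the big cell, which is an open $U$-orbit isomorphic to $U$. Hence $k[U]$ is the increasing union of the $U$-submodules $s^{-j}\nabla(j\rho)\cong\nabla(j\rho)$.

Choose $\xi\in M^*$ with $\xi(y)\ne0$. The map $M\to k[U]$ sending $z$ to the function $u\mapsto\xi(u^{-1}z)$ is $U$-equivariant and does not kill $y$. Its image is finite-dimensional, so it lies in $s^{1-q}\,\mathrm{St}_r$ for all large $q$. ∎

*Proof of Theorem 2.* Let $c_e\in S_e$ be the nonzero homogeneous component of $c$ of highest degree. By (F), choose $q=p^r>e$ with $r\ge1$, and a $U$-map $\theta:S_e\to\mathrm{St}_r$ with $\theta(c_e)\ne0$.

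The multiplication $Q_{d-e}\times Q_e\to Q_d\cong k$ is a $G$-invariant pairing, and the monomial bases show that it is perfect. Also $Q_e=S_e$, because $q>e$. So we may regard $\theta$ as an element of $(\mathrm{St}_r\otimes Q_{d-e})^U$. By the lemma, it lifts to some $w\in(\mathrm{St}_r\otimes S_{d-e})^U$.

As before, $\Phi(f)=(1\otimes\tau)(wf)$ defines an $S^q$-linear, $U$-equivariant map $S\to\mathrm{St}_r\otimes S^q$. It vanishes in degrees less than $e$, and it sends $f\in S_e$ to $\theta(f)\otimes1$. Therefore $\Phi(c)=\theta(c_e)\otimes1$.

Since $H\subseteq U$ and $H_r$ acts trivially on $S^q$, fact (E) gives

$$\Phi(A)\subseteq(\mathrm{St}_r\otimes S^q)^H=(\mathrm{St}_r^{H_r}\otimes S^q)^H=\mathrm{St}_r^H\otimes A^q .$$

Choose a linear form $\ell$ on $\mathrm{St}_r$ with $\ell(\theta(c_e))=1$. Then $(\ell\otimes1)\Phi$ restricts to an $A^q$-linear map $A\to A^q$ that sends $c$ to $1$. Taking $q$-th roots of its values gives $\varphi$. ∎
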